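\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{para}[thm]{}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\tr}{\triangleright}
\newcommand{\T}[1]{{}^{t}\!#1}

\begin{document}

\title{A short proof of the factorization theorem for $1$-standard pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blanc and Dubouloz proved that a birational map between $1$-standard pairs has a unique shortest factorization into fibered modifications and reversions. We give a short proof, over any field, by descent on the intersection number of two $\A^1$-fibrations. The descent singles out the first factor, and this yields existence and uniqueness together.
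\end{abstract}
\maketitle

\section*{Introduction}

By the theorem of Jung and van der Kulk, an automorphism of the affine plane is an essentially unique product of affine and triangular ones. V.I.~Danilov and M.H.~Gizatullin \cite{GD} extended this picture to affine surfaces completable by a \emph{zigzag}, a chain of smooth rational curves, by studying the birational maps between their completions. J.~Blanc and A.~Dubouloz \cite{BD} then recast the theory in terms of $\A^1$-fibrations. They work with \emph{$1$-standard pairs} $(X,B)$, each of which determines an $\A^1$-fibration on $X\setminus B$, and with two kinds of maps between them: \emph{fibered modifications}, which keep the fibration, and \emph{reversions}, which change it. Their main result \cite[Theorem~3.0.2]{BD}, on which \cite{BD2} and \cite{Kov} rely, is the following (Theorem~\ref{thm:main} below).

\begin{thm*}
A birational map $(X,B)\dashrightarrow(X',B')$ of $1$-standard pairs inducing an isomorphism $X\setminus B\cong X'\setminus B'$ is an isomorphism or a composition of fibered modifications and reversions. The shortest such composition is unique up to isomorphisms of the intermediate pairs.
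\end{thm*}

We prove it here in the same generality: the field is arbitrary, and $X\setminus B$ need be neither smooth nor affine. Fix the target $X'$, and let $d(X)$ be the degree of the fibration of $X$ on a general fiber of that of $X'$. The proof consists of three observations.

1) Among the pairs carrying a given fibration, exactly one is \emph{adapted} to $X'$ (Definition~\ref{def:adapted}).

2) An adapted pair other than $X'$ has a distinguished point, and the reversion centered there lowers $d$.

3) These two moves assign to every pair a next step towards $X'$. If two pairs are related by a fibered modification or a reversion, then one is the next step of the other, or they have the same next step.

\noindent The first two give a factorization, and the third shows that any other one is longer.

Section~\ref{sec:prelim} fixes the terminology and states the classical facts that we use. Observations 1) and 2) are established in Section~\ref{sec:maps}. In Section~\ref{sec:fact} we discuss earlier work, prove 3) and deduce the theorem. Section~\ref{sec:example} illustrates the procedure on the affine plane.

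\section{Preliminaries: completions and fibers at infinity}\label{sec:prelim}

Varieties are geometrically integral, and varieties and maps are defined over a fixed field $k$. A curve and its strict transforms bear the same name.

\begin{defn}
A \emph{zigzag} $A_1\tr\cdots\tr A_m$ on a normal projective surface is an SNC chain of curves $A_i\cong\p^1_k$, in this order, lying in the smooth locus. Its \emph{type} is $(A_1^2,\dots,A_m^2)$, and $\T{A}$ denotes the zigzag $A$ read backwards. A \emph{$1$-standard pair} is a normal rational projective surface $X$ with a zigzag $B=F\tr C\tr E$ of type $(0,-1,-e_1,\dots,-e_r)$, where $F$ and $C$ are irreducible, $r\geq0$ and all $e_i\geq2$.
\end{defn}

\begin{para}\label{par:fibration}
The system $|F|$ defines a morphism $t\colon X\to\p^1$ with $t^*(\infty)=F$ and generic fiber $\p^1_{k(t)}$. We view $t$ as a regular function on $S=X\setminus B$, defined up to $t\mapsto at+b$, and call it \emph{the fibration of $X$}. The curve $C$ is a section, and $E$ lies in a fiber over $\A^1$. Note that
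\begin{itemize}
\item[(N)] a zigzag of type $(-a_1,\dots,-a_m)$ with $a_1\geq1$ and $a_2,\dots,a_m\geq2$ is negative definite, so it is not the support of a fiber.
\end{itemize}
In particular $t(S)=\A^1$.
\end{para}

\begin{para}
We now fix $S$. A \emph{completion} is a normal projective surface $W\supset S$ whose \emph{boundary} $W\setminus S$ is an SNC tree of copies of $\p^1_k$, crossing at $k$-points and lying in the smooth locus. Maps between completions are always those extending $\mathrm{id}_S$, and two completions are \emph{equal} if this map is an isomorphism. A completion is \emph{standard} if it forms a $1$-standard pair with its boundary. The objects attached to standard completions $X$, $X'$, $Y$ are written $F,C,E,t$, then $F',C',E',t'$, then $F_Y,C_Y,E_Y,t_Y$.

We use freely the basic birational geometry of regular surfaces \cite{Stacks}. A $(-1)$-curve can be contracted. A proper birational morphism is a sequence of blow-ups, and factors through the blow-up of any point over which it is not an isomorphism. A birational map has a minimal resolution, in which no exceptional curve of the first kind is contracted on both sides. All this takes place along the boundary, so the singularities of $S$ play no role.
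\end{para}

\begin{para}\label{par:fibers}
Let $X$ be a standard completion, and let $W$ be a completion, with boundary $D$, on which $t$ is a morphism. Then $C$ is a component of $D$ and a section, and the other components of $D$ lie in fibers. The \emph{fiber at infinity} $\Phi=t^{-1}(\infty)$ is therefore a connected component of $D-C$. It has the following classical properties.
\begin{itemize}
\item[(F1)] If $\Phi$ is irreducible, then $\Phi^2=0$. Otherwise its components have negative self-intersection, and one of them is a $(-1)$-curve disjoint from $C$.
\item[(F2)] Contracting a $(-1)$-curve of $\Phi$ gives a completion on which $t$ is a morphism. In particular, such a curve has at most two neighbors in $D$.
\end{itemize}
Indeed, a degenerate fiber of a $\p^1$-fibration is an SNC tree of negative curves; it contains a $(-1)$-curve, and a second one if the first has multiplicity one \cite[Ch.~3, Lemma~1.4.1]{Miy}. A section meets the fiber once, transversally, on a component of multiplicity one. As the components of $D$ are defined over $k$, these statements can be checked over $\overline{k}$.
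\end{para}

\section{Fibered modifications, reversions and the degree}\label{sec:maps}

In this section $X'$ is a fixed, arbitrary, standard completion.

\subsection{The center and the degree}

Let $v$ be the order of vanishing along $C'$. Its \emph{center} on a completion is the image of $C'$, a point or a curve of the boundary. For an effective divisor $\Delta$ supported on the boundary, let $v(\Delta)$ be the value of $v$ on a local equation of $\Delta$ at the center. This number is invariant under pull-back, and it is positive exactly when $\Delta$ contains the center. The \emph{degree} of a standard completion $X$ is
\[ d(X)=v(F)=\max\{0,-v(t)\}. \]
It depends only on the fibration of $X$.

\begin{lem}\label{lem:center}
Let $X$ be a standard completion.

$a)$ The following are equivalent: $d(X)=0$; $X$ and $X'$ have the same fibration; $C=C'$.

$b)$ If $d(X)>0$, the center of $v$ on $X$ is a $k$-point of $F$. Blowing up the successive centers of $v$ until $C'$ appears gives a completion $W$ on which $t'$ is a morphism. On $W$, the curves $C$ and $C'$ are disjoint, the fiber at infinity $\Phi$ of $t'$ contains $C\cup E$, and every component of $\Phi$ other than $C$ and $F$ has self-intersection $\leq-2$.
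\end{lem}

\begin{proof}
$a)$ If $d(X)=0$, then $t$ is regular on the generic fiber of $t'\colon X'\to\p^1$, so $t\in k(t')$. As $k(t)$ is algebraically closed in $k(S)$, we get $k(t)=k(t')$. As $t$ is regular on $S$ and $t'(S)=\A^1$, we get $t=at'+b$. This in turn implies $C=C'$, both being the point at infinity of the generic fiber of $S\to\A^1$. Finally, $C=C'$ implies $v(t)=0$.

$b)$ The center lies in $F$. The blow-ups stop, since each is dominated by a resolution of $X\dashrightarrow X'$. The points blown up are $k$-points, since their residue fields embed in $k(C')=k(t')$. So $W$ is a completion. The map $X'\dashrightarrow W$ is an open immersion near $S$ and the generic point of $C'$, hence outside finitely many fibers of $t'$. The general fibers of $t'$ are thus complete and pairwise disjoint in $W$, so $t'$ has no base-point there.

By $a)$, with $X$ and $X'$ exchanged, $t'$ has a pole along $C$. So $\Phi$ contains $C$, and hence $E$. Outside $E$, the curve $C$ has only one neighbor in the boundary of $W$. If this were $C'$, we would have $\Phi=C\cup E$, against (N). Thus $C\cap C'=\emptyset$. In particular $C'\neq F$, so the center on $X$ is a point. Finally, every exceptional curve of $W\to X$ other than $C'$ contains the next point blown up, so its self-intersection in $W$ is $\leq-2$.
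\end{proof}

We call $W$ the \emph{extraction of $C'$ from $X$}.

\subsection{Fibered modifications and adapted completions}

\begin{defn}\label{def:adapted}
A map $X\dashrightarrow Y$ of standard completions is a \emph{fibered modification} if $X\neq Y$ and the two have the same fibration. A standard completion $X$ is \emph{adapted} (to $X'$) if $X=X'$ or if the center of $v$ on $X$ is a point of $F\setminus C$.
\end{defn}

\begin{prop}\label{prop:adapted}
For every standard completion $X$, there is exactly one adapted completion with the same fibration.
\end{prop}

\begin{proof}
If $d(X)=0$, this is $X'$, by Lemma~\ref{lem:center}~$a)$. Assume $d(X)>0$.

\emph{Existence.} On the extraction $W$ both $t$ and $t'$ are morphisms. Let $\Psi$ and $\Phi$ be their respective fibers at infinity. The boundary is $E\cup C\cup\Psi$, with $C'\subset\Psi$. As long as $\Phi$ contains a $(-1)$-curve distinct from $C$ and disjoint from $C'$, contract it. Such a curve is not in $E$, so it is in $\Psi$. Hence $E$ is unaffected, $t$ and $t'$ remain morphisms, and $C$ and $C'$ remain disjoint.

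At the end $\Phi$ is still reducible, because its component $C$ does not meet the section $C'$. By (F1) it contains a $(-1)$-curve disjoint from $C'$, and this can only be $C$. So $C^2=-1$. Now apply (F1) repeatedly to contract $\Psi$ onto its component meeting $C$, without touching $C$. The result is a standard completion with fibration $t$, on which $C'$ is contracted to a point of the fiber at infinity outside $C$.

\emph{Uniqueness.} Let $X\neq Y$ have the same fibration, so that $C_Y=C$, and let $X\xleftarrow{\sigma}Z\xrightarrow{\rho}Y$ be the minimal resolution. An exceptional curve of the first kind contracted by $\sigma$ is a boundary component of $Y$, of self-intersection $\geq-1$ on $Y$ and distinct from $C$. So it is $F_Y$. Thus $\sigma$ is an isomorphism unless it contracts $F_Y$, in which case $\sigma(F_Y)$ is the only point over which it is not one. The same holds for $\rho$ and $F$. As $X\neq Y$, we have $F\neq F_Y$. Both curves are poles of $t$, so $\sigma$ contracts $F_Y$ to a point $x\in F$, and $\rho$ contracts $F$ to a point $y\in F_Y$.

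If $y\notin C$, then on $Z$ the curve $C$ has self-intersection $-1$ and meets $F_Y$. This gives $C^2\geq0$ on $X$, which is false. So $X\dashrightarrow Y$ contracts $F$ to $y\in C$. By symmetry $x\in C$, so this map is defined on $F\setminus C$. Hence, if $X$ is adapted, the center of $v$ on $Y$ is $y$, and $Y$ is not adapted.
\end{proof}

\subsection{Reversions}

\begin{defn}
A map $X\dashrightarrow Y$ of standard completions is a \emph{reversion} if both are dominated by a completion $Z$ whose boundary is a zigzag
\[ \T{E}\tr C\tr H\tr C_Y\tr E_Y, \]
where $H$ starts with $F$ and ends with $F_Y$ (possibly $H=F=F_Y$). The morphism $Z\to X$ contracts everything to the right of $F$ to a $k$-point of $F\setminus C$, at which the reversion is said to be \emph{centered}. The inverse of a reversion is a reversion.
\end{defn}

\begin{para}[Dual sequences]
Given a sequence $e=(e_1,\dots,e_r)$ of integers $\geq2$, define $e^*=(h_1,\dots,h_s)$ by induction on $\sum e_i$:
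\begin{itemize}
\item if $r=0$, then $e^*=(1)$;
\item if $e_1=2$, add $1$ to the first term of $(e_2,\dots,e_r)^*$;
\item if $e_1\geq3$, put a term $2$ in front of $(e_1-1,e_2,\dots,e_r)^*$.
\end{itemize}
If $r>0$, then all $h_i\geq2$. We have $s=1$ exactly when all $e_i=2$, and then $h_1=r+1$. In a zigzag of type $(-e_r,\dots,-e_1,-1,-h_1,\dots,-h_s)$ with $r>0$, contracting the $(-1)$-curve undoes one step of the recursion. By induction:
\begin{itemize}
\item[(D)] in a zigzag of type $(-e_r,\dots,-e_1,-1,-h_1,\dots,-h_{s-1},a)$, all components but the last can be successively contracted, and the last then has self-intersection $a+h_s$.
\end{itemize}
\end{para}

\begin{para}[Construction of reversions]\label{par:construction}
To \emph{blow up along} a smooth curve at a point means to blow up the point, then the point of the strict transform above it, and so on. This creates a zigzag of type $(-1,-2,\dots,-2)$ whose $(-1)$-curve meets the given curve.

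Let $X$ be standard of type $(0,-1,-e_1,\dots,-e_r)$, let $e^*=(h_1,\dots,h_s)$, and let $p\in F\setminus C$ be a $k$-point. Put $Z_0=X$, $H_1=F$ and $p_1=p$. For $i=1,\dots,s$, obtain $Z_i$ from $Z_{i-1}$ by blowing up along $H_i$ at $p_i$ until $H_i^2=-h_i$, and call $H_{i+1}$ the last exceptional curve. This takes $h_1$ blow-ups for $i=1$, and $h_i-1\geq1$ for $i>1$. The boundary of $Z_i$ is a zigzag
\[ \T{E}\tr C\tr H_1\tr\cdots\tr H_{i+1}\tr T_i, \]
where $H_{i+1}^2=-1$ and the components of $T_i$ have self-intersection $\leq-2$. If $i<s$, then $T_i$ is nonempty because $h_1\geq2$, and we continue with $p_{i+1}=H_{i+1}\cap T_i$.

By (D) we can contract, in $Z_s$, the zigzag
\[ R=\T{E}\tr C\tr H_1\tr\cdots\tr H_{s-1}. \]
We get a standard completion $X_p$ with boundary $H_s\tr H_{s+1}\tr T_s$, and $X\dashrightarrow X_p$ is a reversion centered at $p$.
\end{para}

The next two lemmas show that an extraction from an adapted completion has to follow this construction. We say that a boundary $D$ \emph{begins with} a zigzag $G_1\tr\cdots\tr G_m\subset D$ if no other component of $D$ meets $G_1,\dots,G_{m-1}$.

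\begin{lem}\label{lem:dual}
Let $e^*=(h_1,\dots,h_s)$. Let $D$ be the boundary of a completion on which $t'$ is a morphism, with fiber at infinity $\Phi$. Suppose that $D$ begins with a zigzag $U\tr L\tr A_1\subset\Phi$, where $U$ has type $(-e_r,\dots,-e_1)$ and $L^2=-1$, and that all components of $\Phi$ other than $L$ and $A_1$ have self-intersection $\leq-2$. Then $D$ begins with a zigzag $U\tr L\tr A_1\tr\cdots\tr A_s\subset\Phi$ such that $A_i^2=-h_i$ for $i<s$.
\end{lem}

\begin{proof}
We use induction on $\sum e_i$. If $r=0$, then $s=1$ and there is nothing to prove. Otherwise, contract $L$.

If $e_1=2$, the last component of $U$ becomes a $(-1)$-curve. Apply the induction hypothesis to $(e_2,\dots,e_r)$, with this curve in place of $L$.

If $e_1\geq3$, all components of $\Phi$ except $A_1$ still have self-intersection $\leq-2$. By (F1), $A_1$ is now a $(-1)$-curve disjoint from $C'$; so it was a $(-2)$-curve. By (F2), and because $D$ is connected and contains $C'$, the curve $A_1$ has exactly one neighbor $A_2$ outside $U$. It lies in $\Phi$, since $A_2\neq C'$. Apply the induction hypothesis to $(e_1-1,e_2,\dots,e_r)$ and $U\tr A_1\tr A_2$.

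In both cases the recursion defining $e^*$ gives the result.
\end{proof}

\begin{lem}\label{lem:rigid}
In the notation of \S\ref{par:construction}, let $W\to X$ be a morphism of completions which is not an isomorphism over $p$, and let $0\leq j\leq s$. Suppose that the boundary $D$ of $W$ begins with $\T{E}\tr C\tr A_1\tr\cdots\tr A_{j+1}$, where $A_1=F$ and $A_i^2=-h_i$ for $i\leq j$. Then $W$ dominates $Z_j$, and $A_i=H_i$ for $i\leq j+1$.
\end{lem}

\begin{proof}
This is clear for $j=0$. For $j>0$, by induction, $W$ dominates $Z_{j-1}$ and $A_i=H_i$ for $i\leq j$. On $W$, the curve $H_j$ meets the rest of $D$ in two points only. One is its intersection with its left neighbor, which is the same as on $Z_{j-1}$, so this point has not been blown up. The other lies over $p_j$, since $p_j$ is blown up if $j=1$ and is a node of the boundary if $j>1$. A blow-up elsewhere on $H_j$ would create a third point. So the only blow-ups that affect $H_j$ are those along $H_j$ at $p_j$, and their number is fixed by $H_j^2=-h_j$. Hence $W$ dominates $Z_j$, and $H_j\cap H_{j+1}$ is not blown up, that is, $A_{j+1}=H_{j+1}$.
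\end{proof}

\begin{prop}\label{prop:reversion}
Let $X$ be a standard completion and $p\in F\setminus C$ a $k$-point.

$a)$ If $p$ is the center of $v$ on $X$, then $d(X_p)<d(X)$.

$b)$ If $X\dashrightarrow Y$ is a reversion centered at $p$, then $Y=X_p$.
\end{prop}

\begin{proof}
$a)$ Let $W$ be the extraction of $C'$ from $X$, with boundary $D$, and let $\Phi$ be the fiber at infinity of $t'$. By Lemma~\ref{lem:center}, and because $p\notin C$, Lemma~\ref{lem:dual} applies to $\T{E}\tr C\tr F$. Lemma~\ref{lem:rigid} with $j=s-1$ then shows that $W$ dominates $Z_{s-1}$ and that
\begin{equation}\label{eq:begins}
D\text{ begins with }R\tr H_s\subset\Phi .
\end{equation}
In particular $C'$ is disjoint from $R$. The components of $R$ have the same self-intersections on $W$ and on $Z_{s-1}$, so $W\to Z_{s-1}$ blows up no point of $R$. The center of $v$ is therefore disjoint from $R$ on $Z_{s-1}$, and hence on $Z_s$. As $Z_s\to X_p$ contracts only $R$, we obtain $d(X_p)=v(H_s)$, computed on $Z_s$.

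Factor $Z_s\to X$ as a morphism $\tau$ followed by the blow-up of $p$, with exceptional curve $P$. Either $H_s=F$, or $h_1\geq2$ and $H_s$ lies over $F\cap P$. In both cases $\tau^*F\geq H_s$. Also $v(\tau^*P)>0$, since $p$ is the center of $v$. Thus
\[ d(X)=v(\tau^*F)+v(\tau^*P)>v(H_s)=d(X_p). \]

$b)$ Take $X'=Y$. The center of $v$ on $X$ is then $p$, so \eqref{eq:begins} holds. Moreover $W$ is dominated by a completion whose boundary is a zigzag, so $D$ is a zigzag. By Lemma~\ref{lem:center}, $\Phi=R\tr H_s\tr G$, where the components of $G$ have self-intersection $\leq-2$. Contract $R$, using (D). The fiber becomes $H_s\tr G$, so (F1) and (N) force $G$ to be empty and $H_s$ to be a $0$-curve. Therefore, on $W$, we have $H_s^2=-h_s$ and the next component is $C_Y$.

By Lemma~\ref{lem:rigid} with $j=s$, we get $C_Y=H_{s+1}$. So $Y$ and $X_p$ have the same fibration, by Lemma~\ref{lem:center}~$a)$. Being reversions of $X$, both are adapted to $X$. They are equal by Proposition~\ref{prop:adapted}, applied with $X$ in the role of $X'$.
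\end{proof}

\section{Existence and uniqueness of the factorization}\label{sec:fact}

A birational map of $1$-standard pairs which induces an isomorphism between the complements of the zigzags turns the two pairs into completions of one surface. It is called a fibered modification or a reversion if it is one in the sense of Section~\ref{sec:maps}. These are Definitions~2.2.1 and~2.3.1 of \cite{BD}.

\begin{thm}[Blanc--Dubouloz]\label{thm:main}
Let $\phi\colon(X,B)\dashrightarrow(X',B')$ be a birational map of $1$-standard pairs which induces an isomorphism $X\setminus B\cong X'\setminus B'$ and is not an isomorphism. Then $\phi=\phi_n\circ\cdots\circ\phi_1$, where each $\phi_i\colon(X_{i-1},B_{i-1})\dashrightarrow(X_i,B_i)$ is a fibered modification or a reversion of $1$-standard pairs.

If $n$ is minimal and $\psi_i\colon(Y_{i-1},D_{i-1})\dashrightarrow(Y_i,D_i)$, $1\leq i\leq n$, is a second such factorization, there are isomorphisms $\alpha_i\colon(X_i,B_i)\to(Y_i,D_i)$, with $\alpha_0$ and $\alpha_n$ the identity maps, such that $\alpha_i\circ\phi_i=\psi_i\circ\alpha_{i-1}$ for all $i$.
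\end{thm}

\begin{para}
Before the proof, we situate it among earlier work. Factorizations through wider classes of completions are given in \cite{GD}, \cite{FKZ}, \cite[Proposition~2.3.3]{FKZ2} and \cite{DL}; the term reversion comes from \cite{FKZ}. The proof in \cite{BD} also passes through a wider class. It decomposes $\phi$ into four types of links between ``almost standard'' pairs and regroups these links. It then obtains uniqueness from a study of reduced words, based on explicit resolutions of both kinds of maps. The present argument needs no links, no description of fibered modifications by triangular automorphisms, and no reduction of words.

Several of its ingredients are not new. Resolving a pencil of affine lines and examining its fiber at infinity is a standard technique; see \cite{Miy}, \cite{DR} and \cite{Dub}. The sequence $e^*$ is Riemenschneider's dual continued fraction \cite{Rie}, or Fujita's adjoint chain \cite{Fuj}. The uniqueness part of Proposition~\ref{prop:adapted} uses the base-point argument of \cite{Lam} and \cite[Lemma~2.1.1]{BD}. Proposition~\ref{prop:reversion}~$b)$ reproves the uniqueness in \cite[Proposition~2.3.7]{BD}, and the last case of Lemma~\ref{lem:edge} uses the same contraction as \cite[Lemma~2.3.8]{BD}.
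\end{para}

\begin{defn}
Fix a standard completion $X'$ of $S$. The \emph{next step} $\nu(X)$ of a standard completion $X\neq X'$ is
\begin{itemize}
\item the adapted completion with the same fibration, if $X$ is not adapted;
\item the completion $X_p$, if $X$ is adapted and $p$ is the center of $v$ on $X$.
\end{itemize}
We leave $\nu(X')$ undefined.
\end{defn}

\begin{lem}\label{lem:edge}
If $X\dashrightarrow Y$ is a fibered modification or a reversion, then $\nu(X)=Y$, or $\nu(Y)=X$, or $\nu(X)=\nu(Y)$.
\end{lem}

\begin{proof}
For a fibered modification this follows from Proposition~\ref{prop:adapted}, according as $Y$, $X$ or neither is adapted.

For a reversion, Proposition~\ref{prop:reversion}~$b)$ gives $Y=X_p$ and $X=Y_q$ for some points $p$ and $q$. Consider the center of $v$ on the surface $Z_s$ of \S\ref{par:construction}. If it lies over $p$, then $\nu(X)=Y$. If it lies over $q$, then $\nu(Y)=X$. For $s\geq2$ the preimages of $p$ and $q$ cover the boundary of $Z_s$.

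In the remaining case $s=1$, so $F=F_Y$, and by Lemma~\ref{lem:center} the center is a $k$-point $z\in F\setminus(C\cup C_Y)$. The zigzags $C\tr E$ and $C_Y\tr E_Y$ both have type $(-1,-2,\dots,-2)$ and $r+1$ components. Then $\nu(X)=X_z$ and $\nu(Y)=Y_z$ coincide: each is obtained from $Z_1$ by contracting these two zigzags and blowing up $r+1$ times along $F$ at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use $\phi$ to regard $X$ and $X'$ as completions of $S=X\setminus B$. In a factorization, $\phi_i\circ\cdots\circ\phi_1$ likewise makes $X_i$ a completion of $S$. So a factorization, up to isomorphisms $\alpha_i$ as in the statement, is the same as a sequence of standard completions $X=X_0,\dots,X_n=X'$ in which consecutive terms are related by a fibered modification or a reversion.

The sequence $X,\nu(X),\nu^2(X),\dots$ proceeds by such maps. Its fibered modifications preserve $d$, and no two of them are consecutive. Its reversions lower $d$, by Proposition~\ref{prop:reversion}~$a)$. It therefore reaches $X'$ after a finite number $\ell(X)$ of steps, where $\ell(X')=0$. This proves existence.

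Now take any factorization. In the three cases of Lemma~\ref{lem:edge}, the difference $\ell(X_{i})-\ell(X_{i-1})$ equals $-1$, $1$ and $0$ respectively. Hence $n\geq\ell(X)$, with equality only if $X_i=\nu(X_{i-1})$ for all $i$. This proves uniqueness.
\end{proof}

\section{An explicit example: the affine plane}\label{sec:example}

Coordinates $(x,y)$ on $S=\A^2$ define a standard completion $[x,y]$ with fibration $x$, namely the blow-up of $(0:1:0)\in\p^2$. Take $X'=[t',u]$, and write $x$ and $y$ as polynomials in $u$ over $k(t')$. Then $v=-\deg_u$ and $d([x,y])=\deg_u x$. When this degree is positive, $[x,y]$ is adapted exactly when $\deg_u y\leq\deg_u x$. Its next step is then $[y-\lambda x,x]$, where $\lambda\in k$ is such that $\deg_u(y-\lambda x)<\deg_u x$. So the descent becomes the familiar reduction of degrees.

For instance, $u=y-x^2$ and $t'=x-u^3$ give the shortest factorization
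\[ [x,y]\dashrightarrow[x,u]\dashrightarrow[u,x]\dashrightarrow[u,t']\dashrightarrow[t',u], \]
in which fibered modifications and reversions alternate and the degrees are $3,3,1,1,0$.

\end{document}
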